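# A short elementary proof that minor-free graphs have asymptotic dimension at most two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonamy, Bousquet, Esperet, Groenland, Liu, Pirot and Scott proved that every proper minor-closed class of graphs has asymptotic dimension at most 2. Their proof, like the later ones of Liu and of Distel, rests on the Graph Minor Structure Theorem. We give a short proof from first principles, consisting of one greedy decomposition and one explicit colouring. It applies to weighted graphs and gives a linear control function, so it also proves the stronger statement for Assouad–Nagata dimension.

## 1. Introduction

A *weighted graph* $G$ has positive edge lengths, and $d_G$ denotes its shortest-path distance. Graphs are finite unless stated otherwise. An *$r$-chain* is a finite sequence of points in which consecutive points are at distance at most $r$. A set $M$ is *$r$-connected* if any two of its points are joined by an $r$-chain of points of $M$.

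A class of graphs has *asymptotic dimension* at most $n$ if there is a function $g$ with the following property: for every $G$ in the class and every $r>0$, there is an $(n+1)$-colouring of $V(G)$ in which every monochromatic $r$-connected set has $d_G$-diameter at most $g(r)$. (The maximal $r$-connected subsets of the colour classes form the $r$-disjoint families of the usual definition.) If one can take $g(r)=cr$, the class has *Assouad–Nagata dimension* at most $n$.

**Theorem A.** *Let $t\ge3$, $a=13^{t2^t}$ and $c_t=4(a+3)^t$. For every weighted graph $G$ with no $K_t$ minor and every $r>0$, there is a 3-colouring of $V(G)$ in which every monochromatic $r$-connected set has diameter at most $c_tr$.*

An $H$-minor-free graph has no $K_t$ minor when $t\ge|V(H)|$. So Theorem A implies the main theorem of Bonamy et al. [5, Theorem 1.1]: *for every graph $H$, the class of $H$-minor-free graphs has asymptotic dimension at most 2.* Planar grids show that 2 is optimal. Section 5 treats infinite graphs and shows that the same argument needs only two colours when the treewidth is bounded.

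### Previous results

Ostrovskii and Rosenthal [15] bounded the dimension of $K_t$-minor-free graphs by $4^t$. Abrishami et al. [2] bounded the asymptotic dimension by $2^{t-2}-1$, even for region intersection graphs over $K_t$-minor-free graphs.

The optimal bound 2 was proved in [5], answering a question of Fujiwara and Papasoglu [13]. That proof combines four ingredients:

- the Robertson–Seymour structure theorem [17];
- a bound on the layered treewidth of almost-embeddable graphs without apices [11];
- a Hurewicz-type theorem [6];
- a gluing theorem for tree-decompositions, proved by a long triple induction.

Liu [14] and Distel [8] strengthened the result to Assouad–Nagata dimension, again using the structure theorem. Esperet and Giocanti [12] gave a simple proof in the special case of finitely generated minor-excluded groups.

### What is new

Apart from the explicit constant, the statement of Theorem A is known [14]. The contribution is the proof in Sections 2–4, which uses none of the four ingredients and quotes no other theorem. To my knowledge, it is the first proof of the bound 2 for all proper minor-closed classes that avoids the structure theorem.

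We repeatedly remove a set, called a *slab*, and continue in each remaining component. Slabs have *ranks*, which behave like the digits of a binary counter. A new slab takes the least rank missing from the current boundary, and covers all lower-ranked parts of that boundary with a collar. It also contains a few shortest paths, which maintain a complete minor and so keep the ranks below $t$.

Consequently each slab lies near a bounded number of shortest paths, and can be 2-coloured at any large scale. We colour slabs at scales that increase with their rank. The third colour is used only in the collars, to turn them into barriers.

Several ideas are borrowed. Maintaining a complete minor with shortest paths is due to Andreae [3], and was developed with thickened paths and buffers in [1, 7]. The repeated merging of branch sets is related in spirit to the recursion in [10]. Lemma 1 is the standard argument behind the finite union theorem [4]. A barrier made of two differently coloured layers appears in [5, Section 3]. Spending one extra colour to cut along one-dimensional walls was suggested by Dranishnikov's partition theorem [9].

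## 2. Two metric lemmas

We set $\operatorname{diam}\emptyset=0$.

**Lemma 1.** *Let $M$ be an $s$-connected set in a metric space, and let $M'\subseteq M$. Suppose that every $s$-connected subset of $M\setminus M'$ has diameter at most $b$, and let $\sigma\ge b+2s$. Then $M'$ is $\sigma$-connected and $\operatorname{diam}M\le\operatorname{diam}M'+2\sigma$.*

*Proof.* In an $s$-chain in $M$, each run of consecutive points outside $M'$ has diameter at most $b$. Deleting these runs therefore leaves a $\sigma$-chain. For the same reason, if $M'\ne\emptyset$, every point of $M$ is within $b+s$ of $M'$. If $M'=\emptyset$, then $\operatorname{diam}M\le b$. ∎

For $U\subseteq V(G)$, let $d_U$ be the distance in the induced subgraph $G[U]$. Enlarging $U$ can only decrease distances.

Call $X\subseteq U$ *$\alpha$-thin in $U$* if, for every $s\ge4$, there is a 2-colouring of $X$ in which every monochromatic $s$-connected set has diameter at most $\alpha s$. Here both $s$-connectedness and diameter refer to $d_U$. The empty set is 1-thin, and subsets of $\alpha$-thin sets are $\alpha$-thin. When $U$ is understood, write
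$$X^+=\{v\in U: d_U(v,X)\le4\}.$$

**Lemma 2.** *Let $X$ be $\alpha$-thin in $U$, where $\alpha\ge1$. Let $P$ be a path in $G[U]$ that is a shortest path of $G[C]$ for some set $C\supseteq U\setminus X$. Then $X^+\cup V(P)$ is $13\alpha$-thin in $U$.*

*Proof.* Fix $s\ge4$ and work with $d_U$. Let $Y=\{v\in U:d_U(v,X)\le s\}$, so that $X^+\subseteq Y$. Take the colouring of $X$ for scale $5s$, and give each vertex of $Y$ the colour of a nearest vertex of $X$. Then monochromatic $3s$-connected subsets of $Y$ have diameter at most $5\alpha s+2s$.

Colour each $v\in V(P)\setminus Y$ with one of the same two colours according to the parity of $\lfloor p(v)/s\rfloor$, where $p(v)$ is the length of $P$ from its first vertex to $v$. Suppose that $u,v\in V(P)\setminus Y$ and $d_U(u,v)\le s$. A shortest $u$–$v$ path in $G[U]$ avoids $X$, so it lies in $C$. Hence $|p(u)-p(v)|\le s$. If $u$ and $v$ also have the same colour, then $\lfloor p(u)/s\rfloor=\lfloor p(v)/s\rfloor$. Thus monochromatic $s$-connected subsets of $V(P)\setminus Y$ have diameter at most $s$.

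Let $M\subseteq Y\cup V(P)$ be monochromatic and $s$-connected. Lemma 1, with $M'=M\cap Y$, $b=s$ and $\sigma=3s$, gives $\operatorname{diam}M\le5\alpha s+8s\le13\alpha s$. ∎

## 3. The decomposition

Let $G$ be as in Theorem A. By rescaling, assume that $r=1$. Delete all edges of length greater than 1. This preserves the 1-chains and decreases no distance. Treating components separately, we may therefore assume that **$G$ is connected and every edge has length at most 1.**

We construct a rooted tree of connected vertex sets, called *regions*. The root is $V(G)$. In each region $C$ we choose a nonempty *slab* $Z_C\subseteq C$, and the children of $C$ are the vertex sets of the components of $G[C\setminus Z_C]$. However the slabs are chosen, the following hold.

- Two regions are either disjoint or nested.
- If $C\subsetneq D$ are regions, then $C\cap Z_D=\emptyset$.
- Every edge leaving a region $C$ ends in $Z_D$ for some region $D\supsetneq C$.

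Let $\partial C$ be the set of regions $D\supsetneq C$ such that $Z_D$ is adjacent to $C$. Working down from the root, we define the slab of $C$ as follows.

1. The *rank* $\rho(C)$ is the least positive integer that is not the rank of a member of $\partial C$. Put $\partial^-C=\{D\in\partial C:\rho(D)<\rho(C)\}$.
2. Let $A_C$ be the set of vertices of $C$ with a neighbour in $Z_D$ for some $D\in\partial^-C$. For $v\in C$, put $h_C(v)=d_C(v,A_C)$. This is $\infty$ if $A_C=\emptyset$.
3. Pick $z_C\in C$. For each $D\in\partial C$, take a shortest path of $G[C]$ from $z_C$ to a vertex with a neighbour in $Z_D$. Let $T_C$ consist of $z_C$ and the vertices of these paths.
4. Put $Z_C=T_C\cup\{v\in C:h_C(v)\le3\}$.

For the analysis, define also
$$B_C=Z_C\cup\bigcup_{D\in\partial^-C}B_D,\qquad U_C=C\cup\bigcup_{D\in\partial C}B_D .$$
The sets $B_C$ will be branch sets of a complete minor, and $U_C$ is the set in which we measure distances near $Z_C$.

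Since $A_C\subseteq Z_C$, every child $C'$ of $C$ satisfies
$$\partial C'\subseteq\{C\}\cup(\partial C\setminus\partial^-C).\tag{1}$$
As $B_C\subseteq U_C$, this gives $U_{C'}\subseteq U_C$. Hence, for all regions $C$ and $D$,
$$D\subseteq C\ \Longrightarrow\ U_D\subseteq U_C.\tag{2}$$

The next lemma is the only place where we use the excluded minor.

**Lemma 3.** *For every region $C$, the members of $\partial C$ have distinct ranks, and the sets $B_D$ with $D\in\partial C$ are connected, pairwise disjoint, pairwise adjacent and disjoint from $C$. Consequently $|\partial C|\le t-2$ and $\rho(C)\le t-1$.*

*Proof.* The first assertion is vacuous at the root. Suppose it holds for $C$. The set $T_C$ is connected and adjacent to every $B_D$ with $D\in\partial C$. Every other vertex of $Z_C$ is joined to $A_C$ by a path inside $Z_C$. Therefore $B_C$ is connected.

For $D\in\partial C\setminus\partial^-C$, the set $B_C$ is disjoint from and adjacent to $B_D$, and $\rho(C)\ne\rho(D)$. All these sets avoid the children of $C$. By (1), the first assertion holds for each child.

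Finally, $C$ and the sets $B_D$ with $D\in\partial C$ are the branch sets of a complete minor. So $\rho(C)\le|\partial C|+1\le t-1$. ∎

From now on, $Z_C^+$ is always taken in $U_C$. Recall that $a=13^{t2^t}$.

**Lemma 4.** *For every region $C$, the set $Z_C^+$ is $a$-thin in $U_C$.*

*Proof.* Let $C_1\supsetneq\dots\supsetneq C_{m-1}$ be the smallest family of regions that contains $\partial C$ and contains $\partial^-D$ whenever it contains $D$. These regions are nested because they all properly contain $C$. Put $C_m=C$.

By induction on $j$, a region of rank $j$ generates at most $1+\sum_{1\le i<j}2^{i-1}=2^{j-1}$ regions under $\partial^-$, counting itself. By Lemma 3, it follows that $m\le2^{t-1}$.

Put $X_i=Z_{C_1}\cup\dots\cup Z_{C_i}$, with $X_0=\emptyset$. Expanding the definition of the sets $B_D$ gives $U_C=X_{m-1}\cup C$. Working in $U_C$, we claim that for $1\le i\le m$,
$$U_C\setminus X_{i-1}\subseteq C_i\qquad\text{and}\qquad X_i\subseteq X_{i-1}^+\cup T_{C_i}.\tag{3}$$
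The first inclusion holds because the regions are nested. For the second, a vertex of $Z_{C_i}\setminus T_{C_i}$ is joined to $A_{C_i}$ by a path of length at most 3 inside $Z_{C_i}\subseteq U_C$. One more edge reaches the slab of a member of $\partial^-C_i$, and that slab lies in $X_{i-1}$.

The set $T_{C_i}\subseteq U_C$ is the union of at least one and at most $t-1$ shortest paths of $G[C_i]$. Apply Lemma 2 once for each of them. By (3), if $X_{i-1}$ is $\alpha$-thin, then $X_i$ is $13^{t-1}\alpha$-thin. Thus $X_m$ is $13^{(t-1)m}$-thin. One more application, with the one-vertex path $z_C$, shows that $X_m^+\supseteq Z_C^+$ is $a$-thin. ∎

## 4. The colouring

Let $\operatorname{Ball}(v)=\{u:d_G(u,v)\le1\}$, which is a connected set. The *interior* of a region $C$ is
$$C^\circ=\{v:\operatorname{Ball}(v)\subseteq C\}.$$
The *home* of $v$ is the smallest region whose interior contains $v$. We record three immediate facts.

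**(F1)** If $v$ has home $C$, then $\operatorname{Ball}(v)$ meets $Z_C$, since otherwise it would lie in a child of $C$. Thus $d_C(v,Z_C)\le1$, and in particular $v\in Z_C^+$.

**(F2)** If $v\in C^\circ$ and $d_G(u,v)\le1$, then $u\in C$ and $d_C(u,v)\le1$. So within $C^\circ$, the metrics $d_G$, $d_{U_C}$ and $d_C$ have the same 1-chains.

**(F3)** If $v\in C^\circ$, then the home of $v$ is contained in $C$. If also $h_C(v)\le3$, then $v\in Z_C$, so its home is $C$.

Put $s_j=4(a+3)^j$ for $j\ge0$. For each region $C$ and each $j$, let $f_{C,j}:Z_C^+\to\{1,2\}$ be a colouring given by Lemma 4 for the scale $s_j$.

A vertex $v$ with home $C$ receives a *level* $\lambda(v)$ and a colour according to the following table.

| Position of $v$ | Level | Colour |
|---|---|---|
| $h_C(v)\le2$ | $0$ | $3$ if $f_{C,0}(v)=1$, otherwise $1$ |
| $2<h_C(v)\le3$ | $0$ | $3$ if $f_{C,0}(v)=1$, otherwise $2$ |
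| $h_C(v)>3$ | $\rho(C)$ | $f_{C,\rho(C)}(v)\in\{1,2\}$ |

The key feature is that **no colour occurs in all three rows.** To exploit this, we first determine how a 1-chain can leave the interior of a region.

**Lemma 5.** *Let $x\in C^\circ$ and $y\notin C^\circ$, with $d_G(x,y)\le1$. Then $\lambda(y)>0$. If moreover $\lambda(y)\le\rho(C)$, then $h_C(x)\le2$.*

*Proof.* Let $E$ be the home of $y$. Both $C$ and $E$ contain $y$, so they are nested. Since $y\in E^\circ\setminus C^\circ$, we have $C\subsetneq E$. Hence $y\notin Z_E$, so $h_E(y)>3$ and $\lambda(y)=\rho(E)>0$.

Now suppose that $\rho(E)\le\rho(C)$. Let $D$ be the largest region with
$$C\subseteq D\subsetneq E\qquad\text{and}\qquad\rho(D)\ge\rho(E).$$
It exists because $C$ qualifies. By (F1) and (F2) applied to $y$, there is a path of length at most 2 in $G[E]$ from $x$ to $Z_E$. This path starts in $D$ and ends outside $D$. Its first vertex outside $D$ lies in $Z_F$ for some $F\in\partial D$. That vertex also lies in $E$, so $D\subsetneq F\subseteq E$.

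By the choice of $D$, either $F=E$ or $\rho(F)<\rho(E)$. In both cases $\rho(F)\le\rho(D)$, and the definition of $\rho(D)$ rules out equality. So $F\in\partial^-D$, and the path shows that $h_D(x)\le2$. In particular $x\in Z_D\cap C$, which forces $D=C$. ∎

**Lemma 6.** *Let $M$ be a monochromatic 1-connected set, let $v$ have maximum level in $M$, and let $C$ be the home of $v$. Then $M\subseteq C^\circ$, and every vertex of maximum level in $M$ has home $C$.*

*Proof.* Suppose that $M\not\subseteq C^\circ$. Then $M$ contains a 1-chain $v,\dots,x,y$ in which only $y$ lies outside $C^\circ$. By Lemma 5, $0<\lambda(y)\le\lambda(v)$. Hence $h_C(v)>3$ and $\lambda(v)=\rho(C)$. The second part of Lemma 5 now gives $h_C(x)\le2$.

By (F2), $h_C$ changes by at most 1 at each step from $v$ to $x$. So some vertex $w$ between them has $2<h_C(w)\le3$. By (F3), the vertices $x,w,v$ all have home $C$. They lie in the three different rows of the table, so they cannot all have the same colour. This contradiction proves that $M\subseteq C^\circ$.

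If another vertex of maximum level has home $C'$, then $C'\subseteq C$ by (F3), and $C\subseteq C'$ by symmetry. ∎

**Proof of Theorem A.** Let $M$ be a nonempty monochromatic 1-connected set. Let $j$ be its maximum level, and let $C$ be the region given by Lemma 6. We prove by induction on $j$ that
$$M\text{ has }d_{U_C}\text{-diameter at most }(a+2)s_j.\tag{4}$$

By (F2), $M$ is 1-connected for $d_{U_C}$. Let $M'$ be the set of vertices of level $j$ in $M$. They all have home $C$, so $M'\subseteq Z_C^+$ by (F1), and the table shows that $f_{C,j}$ is constant on $M'$. If $j=0$, then $M=M'$, and (4) follows from the choice of $f_{C,0}$.

Let $j>0$, and consider a nonempty 1-connected set $L\subseteq M\setminus M'$. Its maximum level is less than $j$. Since $L\subseteq C^\circ$, the region that Lemma 6 assigns to $L$ is contained in $C$. By induction and (2), the $d_{U_C}$-diameter of $L$ is at most
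$$(a+2)s_{j-1}\le s_j-2.$$
Apply Lemma 1 in the metric $d_{U_C}$, with $s=1$ and $\sigma=s_j$. It shows that $M'$ is $s_j$-connected, so $\operatorname{diam}M'\le as_j$ by the choice of $f_{C,j}$. It then gives $\operatorname{diam}M\le(a+2)s_j$, which is (4).

Finally, $j\le t-1$ by Lemma 3, and $d_G\le d_{U_C}$. So $M$ has $d_G$-diameter at most $(a+2)s_{t-1}\le s_t=c_t$. ∎

## 5. Two complements

### Bounded treewidth

A small change to the construction gives the companion theorem for treewidth. It was proved in [5] for asymptotic dimension and in [8, 14] for Assouad–Nagata dimension.

**Theorem B.** *For every $k\ge1$ there is $c'_k=2^{O(k^2)}$ such that, for every weighted graph $G$ of treewidth at most $k$ and every $r>0$, there is a 2-colouring of $V(G)$ in which every monochromatic $r$-connected set has diameter at most $c'_kr$.*

*Proof.* Make the same reductions as in Section 3, and fix a rooted tree-decomposition $(W_x)$ with bags of size at most $k+1$. The nodes whose bags meet a region $C$ form a subtree; let $x_C$ be its top node. Replace step 3 of the construction by $T_C=C\cap W_{x_C}$, and keep all other definitions.

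Then (1) and (2) still hold. As in Lemma 3, the members of $\partial C$ have distinct ranks, and the sets $B_D$ with $D\in\partial C$ are disjoint from each other and from $C$.

Every vertex of $Z_D\setminus T_D$ is joined within $B_D$ to some $B_{D'}$ with $D'\in\partial^-D$. By induction, each component of $G[B_D]$ therefore meets $T_E$ for some region $E\supseteq D$. For $D\in\partial C$, consider a component of $G[B_D]$ adjacent to $C$. It meets a bag $W_{x_E}$ at or above $x_C$. Being adjacent to $C$, it also meets a bag at or below $x_C$. Hence it meets $W_{x_C}$. Since $C$ meets this bag too, $|\partial C|\le k$ and $\rho(C)\le k+1$.

In the proof of Lemma 4 we now have $m\le2^{k+1}$. By (3), $Z_C^+$ is covered by at most $n=(k+1)m$ balls of $d_{U_C}$-radius $4m$. Every $s$-connected subset of $Z_C^+$ therefore has diameter at most $n(8m+s)$: follow an $s$-chain, jumping each time to its last point in the current ball. For $s\ge4$, this bound is at most $3mns$.

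So Lemma 4 holds with $a=3(k+1)4^{k+1}$, and we may take the constant colourings $f_{C,j}\equiv2$. Section 4 applies unchanged with $t=k+2$, and colour 3 is never used. ∎

For every planar graph $H$, the $H$-minor-free graphs have bounded treewidth [16]. Theorem B thus also recovers [5, Theorem 1.2]: excluding a planar minor gives asymptotic dimension at most 1.

### Infinite graphs

Theorem A holds for infinite weighted graphs, where distances are infima of path lengths, with $2c_t$ in place of $c_t$.

Indeed, call an $r$-chain *bad* if its ends are more than $2c_tr$ apart. Any finitely many bad chains lie in a finite subgraph in which they are $2r$-chains, and their ends are no closer in that subgraph. Theorem A at scale $2r$ gives a 3-colouring in which none of them is monochromatic. By compactness of $\{1,2,3\}^{V(G)}$, some 3-colouring of $V(G)$ has no monochromatic bad chain. Theorem B extends in the same way.
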